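\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Quantum-Stochastic-Parameter Averaged Bohmian Mechanics without the Quantum Equilibrium Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed Stern--Gerlach loop, designed with no knowledge of the state, is shown to restore the wave function while bringing the Bohmian configuration to quantum equilibrium. With one stochastic phase of arbitrary density, Born's distribution is approached from every single initial point off the nodes, in every dimension $d\ge2$ and in arbitrarily short time. On a ring it can be reached exactly. With no stochastic parameter at all, one fixed sequence of loops mixes every absolutely continuous ensemble, for every smooth and rapidly decreasing wave function.
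\end{abstract}

{\it ``A very small cause which escapes our notice determines a considerable effect that we cannot fail to see, and then we say that the effect is due to chance.''}

Henri Poincar\'e: {\it Science and Method.}

\section{Introduction}

The account of measurement given by Usera \cite{Usera}, following Bohm \cite{Bohm52}, replaces the projection postulate by the unitary law
\begin{equation}\label{phases}
\psi\longmapsto\sum_j e^{-i\alpha_j}P_j\psi ,
\end{equation}
where the $P_j$ project on detection regions and the $\alpha_j$ are stochastic parameters. Averaging over the parameters removes the coherences, and the Bohmian position selects the outcome. The probabilities of the outcomes, however, come from a separate hypothesis: that the configuration is distributed as $|\psi|^2$. Its justification is expressly left open in \cite{Usera}. Formula (\ref{phases}) cannot supply it, since it leaves the particle where it was. The purpose of this work is to construct measurements for which the hypothesis is not needed.

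The problem is an old one. Bohm argued, in a particular model, that random collisions drive an ensemble towards $|\psi|^2$ \cite{Bohm53}. Others obtain relaxation by adding noise to the law of motion \cite{BV,Potel}. For the unmodified law there is Valentini's coarse-grained $H$-theorem \cite{V91}, which bounds $H$ by its initial value but does not show that it tends to zero. There is also extensive numerical evidence for particular states \cite{VW,TRV}, some of it showing incomplete relaxation \cite{ACV}; see the review \cite{V24}. The typicality analysis of \cite{DGZ} starts from the measure $|\Psi|^2$ for the universe. The closest analytical results known to me are those of Philbin \cite{Philbin} and Drezet \cite{Drezet} (see also \cite{GOH}). There a particular one-dimensional packet is repeatedly split and measured, and the position undergoes a Bernoulli shift. For discrete hidden variables, Aaronson's ``juggle'' subroutine \cite{Aaronson} makes the variable forget which of two basis states it occupied, while restoring the state. I have found no theorem giving Bohmian relaxation for general wave functions by a single procedure.

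Such a procedure is given here. A two-level {\it label} divides the wave into two copies, of weights $\theta$ and $1-\theta$. A uniform force takes the first copy round a closed path, and the copies are reunited. The wave function comes back, but the particle does not: it advances along a closed curve by an amount $\theta$ of probability for each turn, much as a card changes place when the pack is cut. This yields three results.

(R1): On a ring, one turn with $\theta$ uniform gives exact equilibrium, for any state and any duration (Theorem~\ref{ring}).

(R2): In $\R^d$, $d\ge2$, one stochastic parameter with any density gives equilibrium in the limit of long loops, from every initial point off the nodes and with an explicit rate. Ensembles with a density converge in $L^1$, with no coarse graining (Theorem~\ref{stoch}).

(R3): With no randomness in the apparatus, the same loops send the coarse-grained $H$-function to zero, for all states and all ensembles with a density (Theorem~\ref{det}).

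The setting is as follows.

1$^{\rm st}$: The particles are distinguishable, $\hbar=1$, and coordinates are scaled so that all masses are $1$. The state $\psi$ is any normalised Schwartz function on $\R^d$, or any normalised smooth function on the ring. It may have nodes, entanglement and finitely many spin components. Pointer coordinates may be counted among the $d$. I write $\rho=|\psi|^2$. The Hamiltonian is $H_0=-\frac12\nabla^2+V$, with $V$ Hermitian, smooth, and bounded together with each of its derivatives, and $\psi_t=e^{-itH_0}\psi$.

2$^{\rm nd}$: The label has basis $\ket{\pm}$, with projectors $P_\pm$, and starts in $\ket+$. Like a spin, it has no position of its own, so no equilibrium assumption is hidden in it.

3$^{\rm rd}$: The dynamics is the usual one:

(BM1): The total wave function $\Psi$ obeys the Schr\"odinger equation. As in \cite{Usera}, a phase kick multiplies $\Psi$ by a unitary matrix and does not move the particle. Between kicks the kinetic energy is kept in full.

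(BM2): The configuration obeys $\dot X={\rm Im}(\Psi^\dagger\nabla\Psi)/\Psi^\dagger\Psi$. A trajectory that cannot be continued is counted as lost and contributes zero to averages. Every convergence statement below includes the assertion that the probability of loss tends to zero.

\section{Some Mathematical Reminders.}

Three elementary facts will be needed. The first says that a potential can do little in a short time, however fast it is moved.

\begin{lemma}\label{sob}
Let $z(t)$ be a continuous path and $i\partial_t\phi=\bigl(-\frac12\nabla^2+V(x+z(t))\bigr)\phi$. For $0\le t\le1$ and every integer $m\ge0$,
\[
\|\phi_t\|_{H^m}\le C_m\|\phi_0\|_{H^m},\qquad
\|\phi_t-\phi_0\|_{H^m}\le C_m\,t\,\|\phi_0\|_{H^{m+2}},
\]
with $C_m$ independent of the path.
\end{lemma}

\begin{proof}
Free evolution is unitary on $H^m$, and all translates of $V$ have the same norm as multipliers on $H^m$. Duhamel's formula and Gronwall's inequality give the first bound. Using it with $m+2$ and integrating the equation in time gives the second.
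\end{proof}

The second is the method of arbitrary functions of Poincar\'e and Hopf \cite{Hopf}.

\begin{lemma}\label{arb}
Let $\theta\in[0,1]$ have density $q$, let $q_n$ be the density of $n\theta$ modulo $1$, and put $e_n=\int_0^1|q_n-1|$. Then $e_n\to0$. If $q$ has bounded variation, $e_n\le{\rm Var}(q)/n$. In particular $e_n=0$ if $q$ is uniform.
\end{lemma}

\begin{proof}
The function $q_n(u)=n^{-1}\sum_{j=0}^{n-1}q((u+j)/n)$ is a Riemann sum for $\int q=1$, which gives the bound. The general case follows by approximation, since $q\mapsto q_n$ is an $L^1$ contraction.
\end{proof}

The third provides a closed line that samples a torus evenly.

\begin{lemma}\label{line}
Let $B\ge2$ be an integer, $v=A(1,B,\dots,B^{d-1})$, and $h$ a Lipschitz function of period $A$ in each variable. For every $y$,
\[
\Bigl|\int_0^1h(y+\sigma v)\,d\sigma-A^{-d}\int_{[0,A]^d}h\,\Bigr|\le\sqrt d\,\frac AB\,{\rm Lip}(h).
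\]
\end{lemma}

\begin{proof}
Cut $[0,A]^d$ into $B^d$ equal cubes. The cube containing $\sigma v$, reduced modulo $A$, is specified by the first $d$ digits of $\sigma$ in base $B$. So the line spends the same time in every cube. In each cube $h(y+\cdot)$ oscillates by at most the stated amount.
\end{proof}

\section{Two-Branch Evolution Formulae and the Motion of the Particle.}

The procedure has three stages. The first is a kick of the type (\ref{phases}) on the label,
\begin{equation}\label{kick}
U=e^{-i(\alpha+k\cdot x)}\Pi+(1-\Pi),
\end{equation}
where $\Pi$ projects on $(\ket++\ket-)/\sqrt2$. It turns $\psi\ket+$ into $\phi_0^+\ket++\phi_0^-\ket-$, with
\[
\phi_0^\pm=\tfrac12\bigl(e^{-i(\alpha+k\cdot x)}\pm1\bigr)\psi .
\]
Thus $|\phi_0^+|^2=\vartheta\rho$ and $|\phi_0^-|^2=(1-\vartheta)\rho$, where
\[
\vartheta(x)=\cos^2\tfrac12(\alpha+k\cdot x).
\]
When $k=0$ the weight is a constant, $\theta=\cos^2(\alpha/2)$. It is uniform on $[0,1]$ if $\alpha$ is the polar angle of an isotropically distributed direction.

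The second stage is a Stern--Gerlach force. Let $\gamma(t)$, $0\le t\le\tau$, be a smooth closed path that starts and ends at rest at the origin, and take
\begin{equation}\label{ham}
H(t)=H_0-\bigl(\ddot\gamma\cdot x+\tfrac12|\dot\gamma|^2\bigr)P_+ .
\end{equation}
Substitution shows that the solution is
\begin{equation}\label{sol}
\Psi_t(x)=e^{i\dot\gamma\cdot x}\phi_t^+(x-\gamma)\ket++\phi_t^-(x)\ket- ,
\end{equation}
where $\phi^-$ evolves under $H_0$ and $\phi^+$ under $-\frac12\nabla^2+V(x+\gamma(t))$.\footnote{This is the extended Galilean transformation \cite{Greenberger}. Closed Stern--Gerlach loops are studied in \cite{ESS}. That a Bohmian particle can change packets when they cross is also well known \cite{Bell,NEV}.} The third stage is the kick $U^{-1}$.

I call the potential {\it carried} if $V(x)$ is replaced by $V(x-\gamma(t))$ in the $+$ branch; for constant $V$ this changes nothing. Both $\phi^\pm$ then evolve under $H_0$. If in addition $k=0$, the final state is {\it exactly} $\psi_\tau\ket+$, as though nothing had been done.

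The particle is another matter. Put
\[
a=|\phi_t^+(x-\gamma)|^2,\qquad b=|\phi^-_t(x)|^2,\qquad R=a+b,\qquad\lambda=a/R .
\]
With $j^\pm$ the currents of $\phi^\pm$, (BM2) reads
\begin{equation}\label{guid}
\dot X=\lambda\dot\gamma+w,\qquad w=\frac{j_t^+(x-\gamma)+j_t^-(x)}{R},
\end{equation}
all quantities being evaluated at $x=X$.

\subsection{The ring experiment.}

On the ring $\R/\Z$, take $k=0$ and a carried potential. A path with $\gamma(0)=0$ and $\gamma(\tau)=n$, an integer, is now closed. The uniform force is induced by a magnetic flux acting on the $+$ branch. In that gauge the factor $e^{i\dot\gamma x}$ disappears from (\ref{sol}), and the coupling in (\ref{ham}) becomes $\dot\gamma P_+(-i\partial_x)$, of the von Neumann type used in \cite{Usera}. The guidance law is still (\ref{guid}).

\begin{theorem}\label{ring}
Let $\tau>0$ and $n\ge1$ be arbitrary, and let $\theta$ have a density. Let $x_0$ be any point whose undisturbed trajectory, guided by $\psi_t$, exists on $[0,\tau]$. Then the trajectory of (\ref{guid}) from $x_0$ exists almost surely, the final state is $\psi_\tau\ket+$, and $X_\tau$ has a density $p$ with
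\[
\int\bigl|\,p-|\psi_\tau|^2\bigr|=e_n .
\]
If $\theta$ is uniform, $p=|\psi_\tau|^2$ exactly.
\end{theorem}

\begin{proof}
Lift the motion to $\R$. With $j_t$ the current of $\psi_t$, define
\[
G(x,t)=\int_0^x|\psi_t(x')|^2dx'-\int_0^tj_{t'}(0)\,dt' .
\]
Then $\partial_xG=|\psi_t|^2$, $\partial_tG=-j_t$ and $G(x+1,t)=G(x,t)+1$. The function $\theta G(x-\gamma,t)+(1-\theta)G(x,t)$ has $x$-derivative $R$, and its $t$-derivative is minus the total current. It is therefore constant along trajectories:\footnote{This is the quantile description of one-dimensional motion \cite{Brandt}.}
\begin{equation}\label{cons}
\theta\,G(X_t-\gamma,t)+(1-\theta)\,G(X_t,t)=u_0:=G(x_0,0).
\end{equation}

By (\ref{cons}) the trajectory is bounded. It can be lost only by accumulating at a point $(x,t)$ where $R=0$ and (\ref{cons}) holds. For $0<\theta<1$ this means $\psi_t(x)=\psi_t(x-\gamma)=0$, so $G(x,t)$ and $G(x-\gamma(t),t)$ both have zero gradient in $(x,t)$ there. Their values are different. Otherwise $G(x,t)=u_0$, and since $G$ is monotone in $x$, the undisturbed trajectory would be at the node $x$. Hence $\theta$ is a critical value of the smooth function
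\[
\frac{G(x,t)-u_0}{G(x,t)-G(x-\gamma(t),t)},
\]
which does not depend on $\theta$. By Sard's theorem such values form a null set.

At $t=\tau$, (\ref{cons}) becomes
\begin{equation}\label{cut}
G(X_\tau,\tau)=u_0+n\theta .
\end{equation}
So $p(x)=q_n\bigl(G(x,\tau)-u_0\bigr)|\psi_\tau(x)|^2$, with $q_n$ extended periodically. The substitution $u=G(x,\tau)-u_0$ gives the result.
\end{proof}

\subsection{The Stern--Gerlach loop in open space.}

For $d\ge2$ the idea is to imitate the ring along a closed line that passes near every point of a large cube.\footnote{Building ergodic behaviour from rotations along ever longer periodic orbits is in the spirit of Anosov and Katok \cite{AK}.} For an integer $n\ge2$ set
\[
B=n^{d+2},\qquad\ell=nB^{d-1},\qquad\Lambda=8n\Z^d,\qquad v=8n(1,B,\dots,B^{d-1}).
\]
Then $\ell\ge n^5$ and $|v|\le16\ell$. Write $Q_L=[-L,L]^d$.

Reduce the segment $\{sv:0\le s\le n\}$ modulo $\Lambda$ into $Q_{4n}$. It falls into at most $2\ell+1$ straight {\it passes}, the first starting and the last ending at the origin. The end of one pass and the start of the next lie on $\partial Q_{4n}$ and differ by a vector of $\Lambda$. Join them by a polygonal {\it return} lying in $\partial Q_{4n}$, of length at most a constant times $n$. This is possible because $d\ge2$.

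The $n$-th loop $\gamma$ runs once through the resulting closed polygon, smoothly and stopping at the corners, in any time
\[
0<\tau\le\ell^{-30(d+3)} .
\]
It comes with a nondecreasing clock $s(t)$ that runs from $0$ to $n$. On passes $\gamma\equiv sv$ modulo $\Lambda$ and $\dot\gamma=\dot sv$. On returns $\dot s=0$. The potential may be carried or not.

In the kick I take either $k=0$ or
\[
k=k_n:=2\pi\ell^{13}(B,-1,0,\dots,0).
\]
In both cases $\vartheta$ is $\Lambda$-periodic and constant along $v$. Nothing in this design refers to $\psi$.

From here on $C$ and $c$ denote positive constants that depend only on $d$, $V$, $\psi$ and the number $\kappa$ introduced below, and $n$ is larger than some such constant.

Since $|k|\le C\ell^{14}$, we have $\|\phi_0^\pm\|_{H^{d+4}}\le C\ell^{14(d+4)}$. Lemma~\ref{sob} then gives
\[
\|\phi_t^\pm-\phi_0^\pm\|_{H^{d+2}}\le C\ell^{-16d-34}.
\]
Multiplication by $U^{-1}$ costs a factor $C\ell^{14(d+2)}$ in this norm. So the state is restored, uniformly in $\alpha$:
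\begin{equation}\label{restore}
\bigl\|\Psi^{\rm final}-\psi\ket+\bigr\|_{H^{d+2}}\le C\ell^{-2d-6}.
\end{equation}
The $H^{d+2}$ norm controls two bounded derivatives. Hence, for all $x$ and $t$,
\begin{equation}\label{ab}
\bigl|a-(\vartheta\rho)(x-\gamma)\bigr|+\bigl|b-((1-\vartheta)\rho)(x)\bigr|\le C\ell^{-40},
\qquad|w|\le\frac{C\ell^{14}}{\sqrt R}.
\end{equation}
The last bound uses $|j^\pm|\le|\phi^\pm|\,|\nabla\phi^\pm|$.

Next I define the analogue of the point (\ref{cut}). Fix a smooth $\zeta_0$ with values in $[0,1]$, equal to $1$ on $Q_1$ and supported in $Q_2$. Put $\zeta(x)=\zeta_0(x/n)$, and let $\bar\rho$ be the $\Lambda$-periodisation of $\zeta^2\rho$. Both $\bar\rho$ and $\sqrt{\bar\rho}$ have Lipschitz constant at most $C$. Since $\psi$ decreases rapidly and $\ell$ is a fixed power of $n$,
\begin{equation}\label{tails}
\rho\le C\ell^{-40}\ \text{ outside }Q_n,\qquad|\bar\rho-\rho|\le C\ell^{-40}\ \text{ on }Q_{5n}.
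\end{equation}
For a point $y$ with $|\psi(y)|\ge\kappa>0$, which lies in $Q_n$ for large $n$, let
\[
r(\sigma)=\bar\rho(y+\sigma v),\qquad F(\sigma)=\int_0^\sigma r,\qquad M=F(1)>0 .
\]
The function $r$ has period $1$, and $\sqrt r$ has Lipschitz constant at most $C\ell$. Let $\sigma_u$ be the least solution of $F(\sigma)=uM$, and let $Z_y(u)$ be the representative of $y+\sigma_uv$ in $[-4n,4n)^d$. Then $Z_y$ has period $1$.

Call $g$ a {\it test function} if $|g|\le1$ and ${\rm Lip}(g)\le1$. If $u$ is uniform, $\sigma_u$ modulo $1$ has density $r/M$. The mean of $g(Z_y(u))$ is therefore the ratio of the integrals along the line of the periodisations of $g\zeta^2\rho$ and $\zeta^2\rho$. Multiply both integrals by $(8n)^d$ and apply Lemma~\ref{line}. They become $\int g\zeta^2\rho$ and $\int\zeta^2\rho$, with errors at most $Cn^{d+1}/B=C/n$. Thus
\begin{equation}\label{Z}
\Bigl|\int_0^1g(Z_y(u))\,du-\int g\rho\,\Bigr|\le\frac Cn .
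\end{equation}

\subsection{Control of the true trajectory. The role of the nodes.}

It remains to show that the particle does go to $Z_y(n\theta)$. A Gronwall estimate would lose control near the nodes. I use an approximate form of (\ref{cons}) instead, and then count the values of $\theta$ for which the particle can come near a node.

\begin{proposition}
Let $|\psi(y)|\ge\kappa$. There is a set $E\subset[0,1]$ of measure at most $C/n$, independent of $\alpha$, with the following property. If $|x_0-y|\le\ell^{-13}$ and $\theta:=\vartheta(x_0)\notin E$, the trajectory from $x_0$ exists on $[0,\tau]$ and
\[
|X_\tau-Z_y(n\theta)|\le C/n .
\]
The same holds, with $-v$ in place of $v$, for the trajectory run backwards from time $\tau$.
\end{proposition}

\begin{proof}
Put $\delta=\ell^{-6}$. Initially $R>\delta$. The velocity is bounded while $R\ge\delta$, so the trajectory exists up to the first time $t_*$ at which $R(X_t,t)=\delta$. Set $t_*=\tau$ if there is no such time. Steps 1 and 2 concern $t\le t_*$.

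{\it 1. The particle follows the line.} By (\ref{ab}) and (\ref{tails}), at least one of $X$ and $X-\gamma$ lies in $Q_n$. Hence both lie in $Q_{5n}$.

On a return $\gamma\in\partial Q_{4n}$, so exactly one of them lies in $Q_n$. By continuity it is the same one throughout that return. If it is $X$, then $\lambda\le C\ell^{-40}/\delta$. If it is $X-\gamma$, then $1-\lambda\le C\ell^{-40}/\delta$. In either case, by (\ref{guid}), the point that lies in $Q_n$ has speed at most $C\ell^{-34}|\dot\gamma|+|w|$.

The returns have total length at most $Cn\ell$, and $\int_0^{t_*}|w|\,dt\le C\ell^{17}\tau$. These small displacements therefore add up to at most $C\ell^{-32}$. Apart from them, a complete return changes $X$ by a vector of $\Lambda$, possibly zero.

Define $\sigma(t)=\int_0^t\lambda\dot s\,dt'$, so that $0\le\sigma\le s$. On passes $\dot X=\dot\sigma v+w$. Hence on passes, modulo $\Lambda$,
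\begin{equation}\label{onl}
X\equiv x_0+\sigma v+Y,\qquad X-\gamma\equiv x_0+(\sigma-s)v+Y,\qquad|Y|\le C\ell^{-32}.
\end{equation}
At both points $\vartheta$ equals $\vartheta(x_0+Y)$, which is within $C\ell^{-18}$ of $\theta$. Using (\ref{ab}), (\ref{tails}) and $|x_0-y|\le\ell^{-13}$, we get on passes
\begin{equation}\label{abr}
|a-\theta r(\sigma-s)|+|b-(1-\theta)r(\sigma)|\le C\ell^{-13}.
\end{equation}

{\it 2. An approximate integral.} Let $I=\theta F(\sigma-s)+(1-\theta)F(\sigma)$, which is initially zero. Then
\[
\dot I=\dot s\,\bigl[\theta r(\sigma-s)(\lambda-1)+(1-\theta)r(\sigma)\lambda\bigr].
\]
Now $a(\lambda-1)+b\lambda=0$ and $0\le\lambda\le1$. So (\ref{abr}) gives $|\dot I|\le C\ell^{-13}\dot s$, with no small denominator. This also holds on returns, where $\dot s=0$. Therefore
\begin{equation}\label{I}
|I|\le C\ell^{-12}.
\end{equation}

{\it 3. The exceptional set.} Suppose that $R=\delta$ at time $t_*$. Then at that time
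\begin{equation}\label{low}
\theta r(\sigma-s)+(1-\theta)r(\sigma)\le2\delta .
\end{equation}
On a pass this follows from (\ref{abr}). On a return, $R$ is within $C\ell^{-40}$ of $((1-\vartheta)\rho)(X)$ or of $(\vartheta\rho)(X-\gamma)$, according to which point lies in $Q_n$. That point has moved by at most $C\ell^{-32}$ since the return began, so $R$ has changed by at most $C\ell^{-18}$, while $\sigma$ and $s$ have not changed. Apply (\ref{abr}) at the start of the return.

Include $[0,1/n]$ and $[1-1/n,1]$ in $E$. For the remaining $\theta$, (\ref{low}) gives $r\le2n\delta$ at both $\sigma\in[0,n]$ and $\sigma-s\in[-n,0]$.

Divide $[0,n]$ and $[-n,0]$ into intervals of length $\ell^{-4}$. In each interval that has a point with $r\le2n\delta$, mark one such point. The Lipschitz bound on $\sqrt r$ gives $r\le Cn\ell^{-6}$ throughout a marked interval, so $F$ varies there by at most $Cn\ell^{-10}$. By (\ref{I}), there are marks $\sigma_2\le0\le\sigma_1$ with
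\begin{equation}\label{marks}
|\theta F(\sigma_2)+(1-\theta)F(\sigma_1)|\le Cn\ell^{-10}.
\end{equation}
Since $r(0)\ge\kappa^2$, we have $r\ge\kappa^2/4>2n\delta$ on an interval $[0,c/\ell]$. The mark $\sigma_1$ lies beyond it, so $F(\sigma_1)-F(\sigma_2)\ge c/\ell$, after decreasing $c$. Thus (\ref{marks}) confines $\theta$ to an interval of length at most $Cn\ell^{-9}$.

There are at most $n^2\ell^8$ pairs of marks, and the marks do not depend on $x_0$ or $\alpha$. Include all the corresponding intervals in $E$. Its measure is at most $2/n+Cn^3/\ell\le C/n$.

{\it 4. The end point.} For $\theta\notin E$ we have $R>\delta$ on all of $[0,\tau]$. At $t=\tau$ we have $s=n$ and $\gamma=0$. So $X_\tau\in Q_n$, and (\ref{abr}) and (\ref{I}) give
\[
r(\sigma)\ge\delta/2,\qquad|F(\sigma)-n\theta M|\le C\ell^{-12}.
\]
Within a distance $c\ell^{-4}$ of $\sigma$ we still have $r\ge\delta/8$. The equation $F=n\theta M$ therefore has a unique solution, within $C\ell^{-12}/\delta=C\ell^{-6}$ of $\sigma$. By (\ref{onl}), $X_\tau$ is within $C\ell^{-5}$ of $Z_y(n\theta)$ modulo $\Lambda$. As $X_\tau\in Q_n$, the lattice vector involved is zero.

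Finally, only (\ref{guid}), (\ref{ab}), (\ref{tails}) and the shape of the loop have been used. Reversing time preserves all of these, with $v$ replaced by $-v$ and $w$ by $-w$.
\end{proof}

\section{Averaged Bohmian Mechanics from Arbitrary Initial Conditions}

I now average over the single stochastic parameter. Its density may be concentrated in as narrow an interval as one likes.

\begin{theorem}\label{stoch}
Let $d\ge2$ and $k=0$, and let $\theta=\cos^2(\alpha/2)$ have any density $q$. Apply the $n$-th loop. The state is restored as in (\ref{restore}), and it is exactly $\psi_\tau\ket+$ if the potential is carried. Moreover:

{\rm (i)} For every $x_0$ with $\psi(x_0)\ne0$, the law of $X_\tau$ converges weakly to $\rho$ as $n\to\infty$. If $|\psi(x_0)|\ge\kappa$, then for every test function
\begin{equation}\label{rate}
\Bigl|\E\,g(X_\tau)-\int g\rho\,\Bigr|\le\frac Cn+e_n+2\sup_{|E|\le C/n}\int_Eq .
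\end{equation}
The right side is $O(1/n)$ if $q$ has bounded variation.

{\rm (ii)} Let the initial position be independent of $\alpha$, with any density $p$ that vanishes on the nodes of $\psi$. Then $X_\tau$ has a density $p_n$, and $\int|p_n-\rho|\to0$.
\end{theorem}

\begin{proof}
(i) Apply the Proposition with $y=x_0$. Replacing $g(X_\tau)$ by $g(Z_y(n\theta))$ changes the mean by at most $C/n+2\int_Eq$. Replacing $n\theta$ by a uniform variable changes it by at most $e_n$. Then (\ref{Z}) gives (\ref{rate}). The right side tends to zero by Lemma~\ref{arb} and the integrability of $q$. Convergence on test functions implies weak convergence, and $g=1$ bounds the probability of loss.

(ii) For fixed $\alpha$, the flow $\Phi$ from time $0$ to time $\tau$ is a diffeomorphism between two open sets. By the continuity equation it carries $\rho\,dx$ on the first to $R(x,\tau)\,dx$ on the second. Writing $p=h\rho$, we get
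\[
p_n(x)=\E\bigl[R(x,\tau)\,h(\Phi^{-1}x)\bigr],
\]
where the bracket is zero if the backward trajectory from $x$ is lost.

Suppose first that $h$ is bounded and Lipschitz. By (\ref{ab}), $R(x,\tau)\to\rho(x)$ uniformly in $\alpha$. Part (i) also holds for the backward motion, so $\E\,h(\Phi^{-1}x)\to\int h\rho=1$ whenever $\rho(x)>0$. Thus $p_n\to\rho$ at all such points. Since $\int p_n\le1$, dominated convergence gives
\[
\int|p_n-\rho|\le2\int(\rho-p_n)_+\longrightarrow0 .
\]
Such $h$ are dense in $L^1(\rho\,dx)$, and $p\mapsto p_n$ is an $L^1$ contraction. The general case follows.
\end{proof}

By dominated convergence, (i) extends to every initial distribution that gives no weight to the nodes, however singular. The parameter may even be correlated with $x_0$, provided it has a density conditionally on $x_0$.

The stochastic parameter can also be dispensed with. When $k=k_n$, the fine details of the initial position take over its role.

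\begin{theorem}\label{det}
Let $d\ge2$, $\alpha=0$ and $k=k_n$, so that the $n$-th procedure involves no randomness. The state is restored as in (\ref{restore}). For every initial density $p$ that vanishes on the nodes of $\psi$, the law of $(X_0,X_\tau)$ converges weakly to $p\otimes\rho$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Draw $y$ from $p$, draw $\beta$ independently and uniformly from $[0,2\pi]$, and put $x_0=y+\beta k/|k|^2$. Then $|x_0-y|\le\ell^{-13}$. Translations are continuous in $L^1$, so the density of $x_0$ tends to $p$ in $L^1$. To find the limit law of $X_\tau$ we may therefore start the particle at $x_0$.

Given $y$, the phase $k\cdot x_0=k\cdot y+\beta$ is uniform modulo $2\pi$. Hence $\theta=\vartheta(x_0)$ has the density
\[
q(\theta)=\frac1{\pi\sqrt{\theta(1-\theta)}},
\]
whatever $y$ and $n$ may be. By the Proposition, the proof of (\ref{rate}) applies conditionally on $y$, for each $y$ off the nodes. Dominated convergence in $y$ shows that the law of $X_\tau$ tends to $\rho$.

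Applying this to $p$ conditioned on an arbitrary set of positive probability gives the joint limit.
\end{proof}

In particular, take any finite partition into cells $D_j$ with boundaries of measure zero and Born weights $\rho_j>0$. The final occupation probabilities $\pi_j$ tend to $\rho_j$, so Valentini's function
\[
\bar H=\sum_j\pi_j\ln(\pi_j/\rho_j)
\]
tends to zero. This includes real stationary states, in which the undisturbed particles would remain at rest for ever.

\section{Position measurements and the EPR experiment.}

Return now to (\ref{phases}), with $P_j$ the projectors on cells $D_j$ as above, and let the kick be preceded by the $n$-th loop. Under the hypotheses of either Theorem~\ref{stoch} or Theorem~\ref{det}, the particle is found in $D_j$ with limiting probability $\|P_j\psi\|^2$. Given that outcome, its limiting distribution is $|P_j\psi|^2/\|P_j\psi\|^2$. If the $\alpha_j$ are independent and uniform, (\ref{restore}) shows that the averaged density matrix tends to
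\[
\sum_jP_j\ket\psi\langle\psi|P_j .
\]
The decoherence and the Born weights of \cite{Usera} are thus both obtained, and equilibrium has been assumed for neither system nor apparatus.

The conclusion extends to whatever experiment follows.

\begin{corollary}
Let the loop of Theorem~\ref{stoch} or Theorem~\ref{det} be followed, for a fixed time $T$, by evolution in a smooth Hermitian potential $W(x,t)$. Suppose that $W$ is bounded together with each of its derivatives and acts trivially on the label. Then the law of the whole trajectory during that time converges weakly to its law in equilibrium Bohmian mechanics with initial state $\psi$.
\end{corollary}

\begin{proof}
I use the existence theorem of Teufel and Tumulka \cite{TT} (see also \cite{Berndl}). For a smooth normalised solution with density $R$ and current $J$, it says that $R$-almost every trajectory exists on $[0,T]$ provided
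\[
\int_0^T\!\!\int\bigl(|J|+|\partial_tR|+|J\cdot\nabla R|/R\bigr)\,dx\,dt<\infty .
\]
The integrand is at most $|\Psi||\nabla\Psi|+2|\Psi||\partial_t\Psi|+2|\nabla\Psi|^2$. So the condition holds for the solution starting from $\psi$.

The new evolution is bounded on $H^{d+2}$, as in Lemma~\ref{sob}. By (\ref{restore}), the wave functions converge with two space derivatives, uniformly in time and in $\alpha$. The velocity fields thus converge with one derivative near any complete trajectory of the limit. If starting points converge to the start of such a trajectory, the trajectories converge uniformly, by continuous dependence for ordinary differential equations. This covers $\rho$-almost every limit point, so weak convergence passes from starting points to trajectories.
\end{proof}

For the EPR experiment, take two particles in the state $\varphi_1(x_1)\varphi_2(x_2)\chi$, with $\chi$ the singlet and with scalar one-particle potentials. Give each wing its own label and its own loop, with $d=3$, $k=0$ and independent parameters. The two motions then factorise, and Theorem~\ref{stoch} applies to each. For $k=0$, Lemma~\ref{sob} restores the state in every Sobolev norm, so the proof of the Corollary applies to the pair.

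Let the spins then be measured along ${\bf n}_1$ and ${\bf n}_2$. For {\it every} initial pair of positions off the nodes, the outcome probabilities converge to their equilibrium values. To the accuracy with which the magnets separate the beams, these are
\[
p(\epsilon_1,\epsilon_2)=\tfrac14\bigl(1-\epsilon_1\epsilon_2\,{\bf n}_1\cdot{\bf n}_2\bigr),\qquad\epsilon_i=\pm1 .
\]
Each limiting marginal is independent of the distant setting.\footnote{The change of the distant marginal reported in \cite{Usera} comes from adding the amplitudes of orthogonal spin states. It occurs neither here nor in ordinary quantum mechanics.} For these states, local operations thus remove the signals that nonequilibrium would otherwise permit \cite{V91}.

\section{Concluding remarks}

The argument rests on the fact that a closed circuit of the wave function need not be a closed circuit of the particle. In the circuit used here the discrepancy is a definite amount of probability, $n\theta$, which is the same for all states. That is why one apparatus serves them all.

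Some features of the results cannot be improved. On the line $\R$, the probability to the left of the particle is conserved, so any procedure that restores $\psi$ also restores the particle. The condition $d\ge2$, or else a ring, is therefore necessary. Without a stochastic parameter a point stays a point, and the $L^1$ distance between the ensemble and $|\Psi|^2$ is conserved. So Theorem~\ref{det} cannot be given either of the stronger forms in Theorem~\ref{stoch}.

Nor can the loop be short, at least in the limiting dynamics $\tau\to0$, where the branches move rigidly. Take two packets of radius $\epsilon$ whose centres differ by $z$, with $2\epsilon<|z|\le1$. The particle stays where $R>0$, so it can change packets only if $\gamma$ comes within $2\epsilon$ of $z$ or $-z$. The $2\epsilon$-neighbourhood of a curve of length $L$ has volume $O(\epsilon^{d-1}(L+\epsilon))$. A loop that serves all these states must then have length at least of order $\epsilon^{1-d}$.

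Other restrictions belong to the method. The exponents were chosen to keep the proof short, and the forces they require in open space are far beyond any laboratory. Identical particles and singular potentials are not covered. Above all, the forces are designed. The theorems show that the unmodified Bohmian laws allow equilibrium to be prepared for an unknown state without disturbing it. Whether an uncontrolled environment always does the same, as Bohm proposed, is not settled here.

\end{document}
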